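# Dirichlet domains for Anosov subgroups: the converse theorem and Kapovich's question

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davalo and Riestenberg proved that ω-undistorted subgroups of a semisimple Lie group have properly finite-sided Dirichlet domains. We prove the converse for all word hyperbolic and all acylindrically hyperbolic groups. Under a necessary condition on Jordan projections, ordinary finite-sidedness at one base point suffices. We also prove a splitting theorem for Anosov subgroups of SL(d,ℝ) that have a finite-sided Dirichlet–Selberg domain. In particular, for odd d, the Dirichlet–Selberg domain of a non-elementary irreducible Anosov subgroup has infinitely many sides at every base point. This answers questions of Kapovich and of Davalo–Riestenberg in the negative.

## 1. Introduction

### Setting

Let $G$ be a connected semisimple Lie group with finite centre and symmetric space $X$. Let $o\in X$ be a base point with stabiliser $K$. Write $\mu,\lambda:G\to\mathfrak a^+$ for the Cartan and Jordan projections and $W$ for the Weyl group. Fix a dominant $\omega\in\mathfrak a^*$ whose $W$-orbit spans $\mathfrak a^*$. Let $\rho$ be one of the following two functions on $X\times X$.

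* The polyhedral Finsler distance $d_\omega(go,g'o)=\omega(\mu(g^{-1}g'))$.
* For $G=\mathrm{SL}(d,\mathbb R)$, Selberg's invariant $\mathfrak s(go,g'o)=\log\big(\frac1d\|g^{-1}g'\|^2\big)$, with the Hilbert–Schmidt norm. In this case we take $\omega=\omega_1$. The numbers $\omega(w\mu(g))$ are then the logarithms of the singular values $\sigma_1(g)\ge\dots\ge\sigma_d(g)$, and $\mathfrak s=2d_{\omega_1}+O(1)$.

For $x\in X$ put $h_x(g)=\rho(go,x)$. The horofunction compactification $\overline X$ is the closure of $\{h_x\}$ among continuous functions on $G$ modulo constants. The *Dirichlet domain* of a discrete subgroup $\Gamma<G$ is
$$D=\{h\in\overline X: h(e)\le h(\gamma)\text{ for all }\gamma\in\Gamma\}.$$
For $\rho=\mathfrak s$ it is called the *Dirichlet–Selberg domain*.

The domain is *finite-sided* if finitely many of these inequalities define $D\cap X$ in $X$. For $\rho=\mathfrak s$ this is equivalent to the polyhedron $D\cap X$ having finitely many sides [DR, §6.1]. The domain is *properly finite-sided* if all but finitely many of the inequalities hold on a common neighbourhood of $D$ in $\overline X$.

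The group $\Gamma$ is *$\omega$-undistorted* if it is finitely generated and there are $\epsilon,C>0$ with
$$|\omega(w\mu(\gamma))|\ge\epsilon|\gamma|-C\qquad(\gamma\in\Gamma,\ w\in W).$$
We call $\gamma\in\Gamma$ *neutral* if it has infinite order and $\omega(w\lambda(\gamma))=0$ for some $w\in W$. For $\omega_1$, the second condition says that $\gamma$ has an eigenvalue of modulus one.

### Previously known results

The best results I know are those of Davalo and Riestenberg.

**Theorem [DR, §§2.2, 5.1, 6.3].** *If $\Gamma$ is $\omega$-undistorted, all its Dirichlet domains are properly finite-sided. Such a group is Anosov or virtually cyclic, hence word hyperbolic.*

They observe that the converse fails for uniform lattices in higher rank. They prove two partial converses [DR, §§5.2, 5.3]. Proper finite-sidedness implies that the orbit map is a quasi-isometric embedding. A disjointness property of half-spaces, for both $\omega$ and $-\omega$, implies that $\Gamma$ is $\omega$-undistorted.

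Kapovich asked whether Anosov subgroups admit finite-sided Dirichlet–Selberg domains [Kap, Question 11.3(3)]. Du studied finite-sidedness for abelian subgroups of $\mathrm{SL}(3,\mathbb R)$ and constructed finite-sided Schottky examples [Du1]. Davalo and Riestenberg showed that lattices in $\mathrm{SO}(n,1)$ have infinite-sided domains when the base point lies on the invariant copy of $\mathbb H^n$. That result is quoted for all base points in [Du2], but [DR, §6.2] explicitly leaves the other base points, and Kapovich's question, open. They ask whether a non-elementary convex cocompact subgroup of $\mathrm{SO}(2,1)$ has a finite-sided domain at some base point [DR, §1.3].

### New results

**Theorem A.** *Let $\Gamma<G$ be discrete, and let $\rho$ be $d_\omega$ or $\mathfrak s$.*

1. *Proper finite-sidedness is independent of the base point and implies finite-sidedness. If $\Gamma$ has no neutral element, the two properties are equivalent.*
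2. *The following are equivalent.*
   * *(a) $\Gamma$ is $\omega$-undistorted.*
   * *(b) $\Gamma$ is word hyperbolic or acylindrically hyperbolic, and some Dirichlet domain is properly finite-sided.*
   * *(c) $\Gamma$ is word hyperbolic or acylindrically hyperbolic, has no neutral element, and some Dirichlet domain is finite-sided.*

The implication (a)⇒(b) is the theorem of [DR]. Both converses are new. For example, a discrete word hyperbolic subgroup of $\mathrm{SL}(d,\mathbb R)$ is Borel Anosov if and only if it has a properly finite-sided Dirichlet domain for the Hilbert metric.

The next theorem allows neutral elements. A finitely generated $\Gamma<\mathrm{SL}(d,\mathbb R)$ is *$k$-Anosov*, for $1\le k\le d/2$, if $\sigma_k(\gamma)/\sigma_{k+1}(\gamma)\ge ce^{\epsilon|\gamma|}$ for some $c,\epsilon>0$. It is *Anosov* if this holds for some $k$. *Non-elementary* means not virtually cyclic. Metric notions on $\mathbb R^d$ refer to the inner product defined by $o$.

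**Theorem B.** *Let $\Gamma<\mathrm{SL}(d,\mathbb R)$ be a non-elementary Anosov subgroup whose Dirichlet–Selberg domain at $o$ is finite-sided. Then there is a $\Gamma$-invariant orthogonal splitting $\mathbb R^d=E\oplus V$, possibly with $E=0$, such that:*

1. *a finite-index subgroup of $\Gamma$ acts isometrically on $E$;*
2. *$\dim V=2n>0$ and $\inf_{\gamma\in\Gamma}\sigma_n(\gamma|_V)>0$;*
3. *some element of $\Gamma$ has no eigenvalue of modulus one on $V$.*

**Corollary C.** *Let $\Gamma<\mathrm{SL}(d,\mathbb R)$ be non-elementary and Anosov. Its Dirichlet–Selberg domain has infinitely many sides at every base point in each of these cases:*

* *$\Gamma$ is irreducible and $d$ is odd;*
* *$\Gamma$ is irreducible and contained in $\mathrm{SO}(p,q)$, with $p+q=d$ and $p\ne q$;*
* *some element of $\Gamma$ has more than $d/2$ eigenvalues of modulus greater than one.*

This covers Hitchin groups in odd dimension, which are irreducible and Anosov [Lab]. It also covers uniform lattices in $\mathrm{SO}(n,1)$ for $n\ge2$, and all non-elementary convex cocompact subgroups of $\mathrm{SO}(2,1)$. Both questions above therefore have negative answers.

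**Corollary D.** *A non-elementary $n$-Anosov subgroup of $\mathrm{SL}(2n+1,\mathbb R)$ has a finite-sided Dirichlet–Selberg domain at $o$ if and only if it acts by $\pm1$ on some line and preserves the orthogonal complement of that line.*

This settles finite-sidedness for all non-elementary Anosov subgroups of $\mathrm{SL}(3,\mathbb R)$ and all base points. In general we do not classify the borderline groups that satisfy the conclusion of Theorem B but have neutral elements on $V$. Section 8 shows that some of them are finite-sided.

**Conventions.** Given a finite symmetric generating set $F$, a *path* is a sequence $(g_i)$ in $\Gamma$ with $g_i^{-1}g_{i+1}\in F$. The word metric is left-invariant. We write $\Gamma_o$ for the finite stabiliser of $o$. Each $h_x$ is nonnegative and proper on $\Gamma$. Elements of $\overline X$ are uniformly Lipschitz on $\Gamma$.

## 2. Descent

By equivariance, $D$ is finite-sided if and only if some finite set $F\subset\Gamma$ has the following local-to-global property.

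> **(LG)** If $x\in X$ and $g\in\Gamma$ does not minimise $h_x$ on $\Gamma$, then $h_x(gs)<h_x(g)$ for some $s\in F$.

We always enlarge $F$ to be symmetric and to contain $\Gamma_o$. Taking $x=o$ then shows that $F$ generates $\Gamma$.

**Proposition 2.1.** *The following are equivalent, and they imply that $D$ is finite-sided.*

* *(i) $D$ is properly finite-sided.*
* *(ii) There are a finite $F\subset\Gamma$ and $\epsilon>0$ such that, for all $x\in X$ and $g\in\Gamma$, some element of $gF$ either minimises $h_x$ on $\Gamma$ or has value at most $h_x(g)-\epsilon$.*
* *(iii) $\Gamma$ is finitely generated and there are $\epsilon,C>0$ with the following property. For each $x\in X$ there is $m\in\Gamma$ such that every $g\in\Gamma$ is joined to $m$ by a path $g=g_0,\dots,g_l=m$ with*
$$h_x(g_i)\le h_x(g)-\epsilon i+C\qquad(0\le i\le l).\tag{2.1}$$

*Proof.* (i)⇒(ii). We may assume $g=e$. Let $U$ be an open neighbourhood of $D$ as in the definition. If $h_x\in U$, its minimum is attained in a fixed finite set. Every $h$ in the compact set $\overline X\setminus U$ satisfies $h(\gamma)<h(e)$ for some $\gamma$. Compactness gives finitely many such $\gamma$ and a uniform $\epsilon$.

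(ii)⇒(iii). First, the bisector $\{x:\rho(p,x)=\rho(p',x)\}$ is nowhere dense when $p\ne p'$. For $\mathfrak s$ it is a hyperplane section. For $d_\omega$, the function $d_\omega(p,\cdot)$ is analytic away from the points that are singular as seen from $p$. These form a closed finite union of submanifolds of codimension at least two. So $d_\omega(p,\cdot)$ and $d_\omega(p',\cdot)$ are both analytic on a connected dense open set. If they agreed on an open set they would agree everywhere, which is false at $p$.

Enlarge $F$ as above. It generates $\Gamma$, by (ii) with $x=o$. By Baire's theorem, for a dense set of $x$ the minimisers of $h_x$ form a single coset $m\Gamma_o$. For such $x$, iterating (ii) gives a path from $g$ to $m$ on which $h_x$ never increases, and drops by at least $\epsilon$ at all but the last two steps. This is (2.1) with $C=2\epsilon$.

A general $x$ is a limit of such points $x_n$. Along a subsequence the point $m$ is constant. For each $g$ the paths have bounded length, because $h_{x_n}\ge0$. So (2.1) passes to the limit.

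(iii)⇒(i). Choose $n$ with $\epsilon n\ge C+1$ and put
$$U=\{h\in\overline X: h(s)>h(e)-1\text{ whenever }|s|\le n\}.$$
This is an open neighbourhood of $D$. If $h_x\in U$, the path from $e$ to $m$ has length less than $n$, so $h_x(m)>h_x(e)-1$. The path from $\gamma$ to $m$ then gives
$$h_x(\gamma)\ge h_x(e)-1+\epsilon(|\gamma|-n)-C.$$
By density this holds on all of $U$, which proves (i).

Finally, a point of $X\setminus D$ outside $U$ violates an inequality with $|\gamma|\le n$. A point of $U\setminus D$ violates one of finitely many inequalities, by the last display. So $D$ is finite-sided. ∎

Condition (iii) is unchanged when the functions $h_x$ are rescaled or altered by a uniformly bounded amount. Hence **proper finite-sidedness is independent of $o$, and is the same for $\mathfrak s$ and $d_{\omega_1}$.**

## 3. Horofunctions

### Selberg's invariant

Let $g\cdot Y=gYg^T$ for symmetric matrices $Y$, and put
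$$f_Y(g)=\operatorname{tr}(g^{-1}\cdot Y).$$
The points of $\overline X$ are the functions $\log f_Y$ with $Y\ge0$ and $Y\neq0$. The points of $X$ are those with $Y>0$. For a vector $v$ write $f_v(g)=f_{vv^T}(g)=|g^{-1}v|^2$. If $v$ lies in the image of $Y\geq 0$, then $f_v\le cf_Y$ for some constant $c$.

### The Finsler distance

We use the standard estimate
$$\|\mu(g_1gg_2)-\mu(g)\|\le\|\mu(g_1)\|+\|\mu(g_2)\|.\tag{3.1}$$
We also use a standard consequence of the Jordan decomposition. For $\gamma\in G$ there is $z\in G$ with
$$\gamma^n=u_n\,z\,e^{n\lambda(\gamma)}z^{-1},\qquad\|\mu(u_n)\|=o(|n|).\tag{3.2}$$

For a set $I$ of simple roots, let $L_IN_I$ be the standard parabolic subgroup whose Levi factor $L_I$ has simple roots $I$. Put $\mathfrak p_I=\mathfrak p\cap\mathfrak l_I$. The map $(k,\xi,n)\mapsto ke^\xi n$ is an analytic diffeomorphism $K\times\mathfrak p_I\times N_I\to G$. Let $\mu_I(ke^\xi n)\in\mathfrak a$ be the $(K\cap L_I)$-conjugate of $\xi$ on which the roots in $I$ are nonnegative.

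For $I=\emptyset$, write $P$ for the parabolic subgroup, $N=N_\emptyset$ and $H=\mu_\emptyset$. The function
$$b_y(g)=\omega(H(g^{-1}y))$$
is a positive multiple of a Riemannian Busemann function of $go$, so it is convex along geodesics. Up to a constant it depends only on $yP$.

**Lemma 3.1.**

* *(a) The points of $\overline X$ are the functions $g\mapsto\omega(\mu_I(g^{-1}y))$, where $y\in G$ and $I$ is a set of simple roots.*
* *(b) For $\gamma,y\in G$, the sequence $\frac1n\mu_I(\gamma^{-n}y)$ converges to a point of $-W\lambda(\gamma)$ as $n\to+\infty$.*
* *(c) There is $C$ such that, for all $y\in G$ and $r\ge1$, some $x\in X$ with $d_\omega(o,x)\le Cr$ satisfies*
$$|h_x(g)-h_x(e)-b_y(g)+b_y(e)|\le C\quad\text{whenever }\|\mu(g)\|\le r.$$
* *(d) Let $\gamma,\beta\in G$ and $\theta\in\mathbb R$. Suppose more than half of the elements $w\in W$ satisfy $\omega(w\mu(\gamma))\ge-\theta$. Then some $y\in G$ satisfies*
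$$b_y(\gamma)-b_y(e)\le\theta\quad\text{and}\quad b_y(\beta\gamma)-b_y(\beta)\le\theta.$$

*Proof.* (a) Suppose $\alpha(a_j)=0$ for $\alpha\in I$ and $\alpha(a_j)\to+\infty$ for the other simple roots. Since $e^{-a_j}ne^{a_j}\to e$ for $n\in N_I$, (3.1) gives
$$\mu(ge^{a_j})-a_j\to\mu_I(g)$$
locally uniformly in $g$. Every sequence in $X$ has a subsequence of the form $y_je^{a_j}o$, with $y_j$ convergent and $a_j$ as above for some $I$. This proves (a). It also shows that $\|\mu_I(g'g)-\mu_I(g)\|\le\|\mu(g')\|$.

(b) Let $a\in\mathfrak a^+$ and write $y=nwp\in NwP$, representing $w$ in $K$. Then
$$e^{-ta}y=(e^{-ta}ne^{ta})\,w\,e^{-tw^{-1}a}p,$$
and the first factor is bounded for $t\ge0$. Applying (3.1) in $L_I$ gives
$$\mu_I(e^{-ta}y)=-t\,w'w^{-1}a+O(1)\tag{3.3}$$
for some $w'$ in the Weyl group $W_I$ of $L_I$. Now use (3.2).

(c) We may take $y\in K$. Write $g^{-1}y=ke^{v}n$ with $v=H(g^{-1}y)$. Then $\|v\|\le r$ and $\|\mu(n)\|\le2r$. Choose $a$ on which all simple roots equal $C'r$, for a large constant $C'$. Then $v+a\in\mathfrak a^+$.

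In a basis adapted to the root spaces, the entries of $\operatorname{Ad}n-1$ are at most $e^{O(r)}$. Conjugation by $e^{-a}$ multiplies the nonzero ones by at most $e^{-C'r}$. So $e^{-a}ne^a$ is uniformly bounded, and $\mu(g^{-1}ye^a)=v+a+O(1)$. Take $x=ye^ao$.

(d) Write $\gamma=ke^ak'$ with $a=\mu(\gamma)$. If $y\in kPwP$, the convex function $t\mapsto b_y(ke^{ta})$ has asymptotic slope $-\omega(w^{-1}a)$ by (3.3). Hence
$$b_y(\gamma)-b_y(e)\le-\omega(w^{-1}a).$$
The same bound holds for $b_y(\beta\gamma)-b_y(\beta)$ if $y\in\beta kPwP$.

By the Bruhat decomposition there are $z\in G$ and $u\in W$ with $kP=zP$ and $\beta kP=zuP$. The set $A=\{w:\omega(w^{-1}a)\ge-\theta\}$ contains more than half of $W$, so there is $w\in A\cap uA$. Take $y=zw$. It lies in both $kPwP$ and $\beta kP(u^{-1}w)P$. ∎

Part (d) is the counting principle behind the slim and fat thickenings of Kapovich–Leeb–Porti [KLP2].

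## 4. Level paths and the proof of Theorem A(1)

The next lemma combines recurrence with a Noetherian argument of the kind used for escape from subvarieties [EMO].

**Lemma 4.1.** *Let $\Gamma<G$ be finitely generated, acting on a set that contains a subset $Z$. Assume that every decreasing sequence of finite intersections of $\Gamma$-translates of $Z$ stabilises. Then there are an integer $L$ and a finite set $\mathcal E\subset\Gamma$ of infinite-order elements with the following property.*

*For every injective path $e=g_0,\dots,g_L$ and every $y\in\bigcap_ig_iZ$, there is $\gamma\in\mathcal E$ such that the orbit $\langle\gamma\rangle y$ lies in one translate of $Z$.*

*Proof.* For a path $p=(g_i)$ put $Z(p)=\bigcap_i g_iZ$. Encode a path starting at $e$ by its increments. The infinite injective paths then form a compact shift-invariant subset of $F^{\mathbb N}$.

Let $p$ be such a path. By Birkhoff's recurrence theorem, the closure of its shift orbit contains a recurrent path $p^*=(g_i^*)$. By hypothesis $Z(p^*)=Z(q)$ for some finite initial segment $q$ of $p^*$. By recurrence, $g_n^*q$ is a subpath of $p^*$ for infinitely many $n$. For these $n$,
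$$Z(q)=Z(p^*)\subset g_n^*Z(q).$$
The decreasing sequence $(g_n^*)^{-j}Z(q)$, $j\geq0$, stabilises, so this inclusion is an equality.

Thus the stabiliser of $Z(q)$ is infinite. By Selberg's lemma applied to $\operatorname{Ad}\Gamma$, it contains an element $\gamma_0$ of infinite order. Some finite initial segment $p'$ of $p$ contains a translate $gq$. Then
$$Z(p')\subset gZ(q)\subset gZ,$$
and the middle set is invariant under $g\gamma_0g^{-1}$.

By compactness, finitely many such segments $p'$ suffice to begin every infinite injective path. By König's lemma, every sufficiently long finite injective path from $e$ also begins with one of them. ∎

**Proposition 4.2.** *Let $\Gamma$ be finitely generated. If some $h\in\overline X$ is constant on an infinite injective path, then $\Gamma$ has a neutral element.*

*Proof.* We may assume that the path starts at $e$.

For $\rho=\mathfrak s$, take $Z_1=\{Y\ge0:\operatorname{tr}Y=1\}$. Its translates are affine slices of the positive semidefinite cone, so Lemma 4.1 applies. It gives $\gamma$ of infinite order and $0\ne Y\ge0$ with $\langle\gamma\rangle\cdot Y$ bounded. A nonzero vector in the image of $Y$ has bounded $\langle\gamma\rangle$-orbit. So $\gamma$ has an eigenvalue of modulus one.

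For $\rho=d_\omega$, write $h(g)=\omega(\mu_I(g^{-1}y))$, with value $c$ on the path. Let $Z\subset G$ be the zero set of
$$\Phi(g)=\prod_{w\in W_I}\big(\omega(w\mu_I(g))-c\big).$$
By Chevalley's restriction theorem [Hel, Ch. II, §5], a $W_I$-invariant polynomial on $\mathfrak a$ extends to a $(K\cap L_I)$-invariant polynomial on $\mathfrak p_I$. Hence $\Phi$ is analytic. It factors through the adjoint group, on which $\exp\circ\mu_I$ is semialgebraic. So on that group $\Phi$ is definable in the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$. In this structure every definable set is a finite union of connected definable analytic submanifolds [DM].

Let $Z^{(1)}\supset Z^{(2)}\supset\cdots$ be finite intersections of translates of $Z$. We show by induction on $\dim S$ that $S\cap Z^{(j)}$ stabilises for every definable $S$. We may assume $S$ is a connected analytic submanifold. Either $S$ lies in every $Z^{(j)}$, or by analyticity some $S\cap Z^{(j)}$ has smaller dimension, and induction applies.

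So Lemma 4.1 applies. After conjugating, it gives $\gamma\in\Gamma$ of infinite order and $y'\in G$ with $\Phi(\gamma^{-n}y')=0$ for all $n$. One factor of $\Phi$ vanishes for infinitely many $n>0$. Dividing that factor by $n$ and using Lemma 3.1(b) shows that $\gamma$ is neutral. ∎

*Proof of Theorem A(1).* The first sentence was proved in Section 2. Suppose that (LG) holds but Proposition 2.1(ii) fails. After translating, for each $n$ there is $x_n\in X$ such that the ball of radius $n$ about $e$ contains no minimiser of $h_{x_n}$, and $h_{x_n}>h_{x_n}(e)-1/n$ on that ball.

By (LG) there is a path of length $n$ from $e$ on which $h_{x_n}$ strictly decreases. It is injective, and $h_{x_n}$ varies by less than $1/n$ on it. A subsequence yields $h\in\overline X$ that is constant on an infinite injective path. By Proposition 4.2, $\Gamma$ has a neutral element. ∎

## 5. Proof of Theorem A(2)

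The following lemma is modelled on Sisto's proof that acylindrically hyperbolic groups contain Morse elements [Sis].

**Lemma 5.1.** *Let $\Gamma$ be finitely generated and acylindrically hyperbolic, and let $Q,\eta>0$. For every $\gamma$ with $r=|\gamma|$ sufficiently large, there is $\beta\in\Gamma$ with $|\beta|\le\eta r$ such that every path of length at most $Qr$ from $\gamma$ to $\beta\gamma$ has a vertex of word length at most $2\eta r$.*

*Proof.* The group acts acylindrically on a geodesic hyperbolic space and contains loxodromic elements $t_1,t_2$ with disjoint fixed pairs [Osi]. Fix a point $*$ of that space. For $t\in\{t_1,t_2\}$, let $p_t(g)\in\mathbb Z$ minimise $i\mapsto d(g*,t^i*)$. The standard properties of projections to quasi-geodesics give an integer $c$ such that:

* $|p_t(g)-p_t(g')|\le c$ for adjacent $g,g'$, and $|p_t(t^ng)-p_t(g)-n|\le c$;
* if $|p_t(g)-p_t(g')|\ge c$, then $[g*,g'*]$ passes within $c$ of $t^{p_t(g)}*$;
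* $\min(|p_{t_1}(g)|,|p_{t_2}(g)|)\le c$ for all $g$.

The last property holds because $[*,g*]$ cannot follow both axes for long.

Choose $t$ with $|p_t(\gamma)|\le c$. Put $n=\lfloor\eta r/|t|\rfloor$, $\beta=t^n$ and $J=\lfloor n/2c\rfloor-1$. For large $r$ we have $Qr\le Q'J$, with $Q'$ independent of $r$.

Given a path as in the statement, let $x_j$ be its first vertex with $p_t\ge2cj$, reached at time $\tau_j$, for $1\le j\le J$. Then $2cj\le p_t(x_j)<2cj+c$. Call $j<J$ *good* if $\tau_{j+1}-\tau_j\le8Q'$. At most $J/8$ indices $j<J$ are not good. For good $j$, the second property gives $d(x_j*,t^{2cj}*)\le B$, with $B$ independent of $r$.

By acylindricity there is $M$ such that only finitely many elements move both $*$ and $t^{2cM}*$ by at most $2B$. At most $J/8$ indices satisfy $\tau_{j+M}-\tau_j>8Q'M$. So for large $r$ there is $j$ such that $j$ and $j+M$ are good and $v=x_j^{-1}x_{j+M}$ has length at most $8Q'M$. The element $u=t^{-2cj}x_j$ satisfies
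$$d(u*,*)\le B,\qquad d(uv*,t^{2cM}*)\le B.$$
If $u$ and $u'$ satisfy these conditions for the same $v$, then $u'u^{-1}$ moves $*$ and $t^{2cM}*$ by at most $2B$. Hence $u$ lies in a finite set independent of $r$. Therefore $|x_j|\le n|t|+O(1)\le2\eta r$. ∎

*Proof of Theorem A(2).* The implication (a)⇒(b) is the theorem of [DR]. Under (a) the group is hyperbolic, so $|\gamma^n|$ grows linearly for each $\gamma$ of infinite order. Hence no element is neutral, and (c) follows. Part (1) gives (c)⇒(b).

It remains to prove (b)⇒(a). By Section 2 we may assume that $\rho=d_\omega$ and that Proposition 2.1(iii) holds. Finite groups satisfy (a). Non-elementary hyperbolic groups are acylindrically hyperbolic. This leaves two cases.

*Case 1: $\Gamma$ has an infinite cyclic subgroup $\langle t\rangle$ of finite index.* For large $n$, every path from $t^{-n}$ to $t^n$ meets a fixed finite set. Apply this to the union of the paths (2.1) starting at $t^{\pm n}$. We obtain
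$$\max\big(h(t^n),h(t^{-n})\big)\ge h(e)+\epsilon|t^n|-C'$$
for all $h=h_x$, and hence for all $h\in\overline X$.

Take $z$ as in (3.2) for $t$, and $y=zw^{-1}$. Then $b_y(t^n)=-n\,\omega(w\lambda(t))+o(|n|)$ for both signs of $n$. So $\omega(w\lambda(t))\ne0$ for every $w$. Together with (3.1) and (3.2), this gives (a).

*Case 2: $\Gamma$ is acylindrically hyperbolic.* Let $r=|\gamma|$ be large and let $y\in G$. By Lemma 3.1(c) there is $x$ at distance $O(r)$ from $o$ such that $h_x-b_y$ is constant up to $O(1)$ on the word ball of radius $2r$. Since $h_x\ge0$, the paths (2.1) starting in this ball have length at most $Qr/2$. Here $Q$ is independent of $\gamma$ and $y$.

Fix a small $\eta>0$ and take $\beta$ from Lemma 5.1. It does not depend on $y$. One of the two paths (2.1) starting at $\gamma$ and $\beta\gamma$ has a vertex $u$ with $|u|\le2\eta r$. It takes at least $(1-3\eta)r$ steps to reach $u$. Hence
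$$\max\big(b_y(\gamma),b_y(\beta\gamma)\big)\ge b_y(u)+\epsilon(1-3\eta)r-O(1).$$
The values $b_y(u)$, $b_y(e)$ and $b_y(\beta)$ differ by $O(\eta r)$. So if $\eta$ is small enough, then for all large $r$ and all $y$,
$$\max\big(b_y(\gamma)-b_y(e),\ b_y(\beta\gamma)-b_y(\beta)\big)>\epsilon r/2.$$

By Lemma 3.1(d), at most half of the elements $w\in W$ satisfy $\omega(w\mu(\gamma))\ge-\epsilon r/2$. Apply this to $\gamma^{-1}$ and use $W\mu(\gamma^{-1})=-W\mu(\gamma)$. It follows that at most half satisfy $\omega(w\mu(\gamma))\le\epsilon r/2$. These two subsets cover $W$, so they are disjoint. Thus $|\omega(w\mu(\gamma))|>\epsilon|\gamma|/2$ for every $w$. ∎

## 6. Quasiconvexity of sublevel sets

In Sections 6 and 7, $\Gamma<\mathrm{SL}(d,\mathbb R)$ is non-elementary and $k$-Anosov. Until the proofs of the corollaries, we assume (LG) for $\rho=\mathfrak s$.

We use the following standard facts [BPS, GGKW, KLP1]. The group $\Gamma$ is hyperbolic. There are equivariant maps $\xi^k\subset\xi^{d-k}$ from $\partial\Gamma$ to the Grassmannians with these properties.

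* If $\zeta\ne\zeta'$, then $\xi^k(\zeta)\cap\xi^{d-k}(\zeta')=0$.
* If $g_n\to\zeta$, the span $U_k(g_n)$ of the top $k$ eigenvectors of $g_ng_n^T$ converges to $\xi^k(\zeta)$.
* Let $\gamma$ have infinite order, with fixed points $\gamma^\pm$. Its $k$-th and $(k+1)$-st eigenvalues have different moduli. The generalised eigenspaces of the first $k$ eigenvalues span $\xi^k(\gamma^+)$, and the others span $\xi^{d-k}(\gamma^-)$.

We record one consequence.

> **(∗)** If $\gamma$ has infinite order and $0\ne v\in\xi^k(\zeta)$ has bounded $\langle\gamma\rangle$-orbit, then $\zeta\in\{\gamma^+,\gamma^-\}$.

Indeed, $v$ lies in the sum of the generalised eigenspaces of modulus one. This sum lies in $\xi^k(\gamma^+)\subset\xi^{d-k}(\gamma^+)$ or in $\xi^{d-k}(\gamma^-)$. Now apply transversality.

**Proposition 6.1.** *There is $R$ such that, for all $Y\ge0$, all $a,b\in\Gamma$ and every vertex $m$ of a geodesic $[a,b]$,*
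$$\min_{d(g,m)\le R}f_Y(g)\le\max\big(f_Y(a),f_Y(b)\big).\tag{QC}$$

The absence of an error term in (QC) will be essential. The proof needs two lemmas. The first is the parametric simplex rule of Gass and Saaty [GS].

**Lemma 6.2.** *Let $Y>0$, let $m_0$ minimise $f_Y$ on $\Gamma$, and let $b\in\Gamma$. There is a path from $m_0$ to $b\Gamma_o$ on which $f_Y\le f_Y(b)$ and $g\mapsto\|g^{-1}b\|$ strictly decreases.*

*Proof.* Put $B=bb^T$. Then $f_B(g)=\|g^{-1}b\|^2$ is minimised exactly on $b\Gamma_o$. Call $g$ *efficient* if it minimises $f_{Y+tB}=f_Y+tf_B$ for some $t\ge0$. Comparison with $b$ shows that efficient elements satisfy $f_Y(g)\le f_Y(b)$. The element $m_0$ is efficient.

Let $g\notin b\Gamma_o$ be efficient. The set of its parameters $t$ is closed and bounded. Let $t$ be the largest one. By (LG), some $s\in F$ satisfies $f_{Y+t'B}(gs)<f_{Y+t'B}(g)$ along a sequence $t'\downarrow t$. So $gs$ also minimises $f_{Y+tB}$, and $f_B(gs)<f_B(g)$. Repeat this step. The process ends because $f_B$ is proper. ∎

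**Lemma 6.3.** *There is $R_0$ with the following property. If $\psi(g)=\log\|g^{-1}\|^2$ strictly decreases along a finite path, then every geodesic joining its endpoints lies within $R_0$ of the path.*

*Proof.* Take $L$ and $\mathcal E$ from Lemma 4.1 for $Z_1=\{Y\ge0:\operatorname{tr}Y=1\}$.

*Step 1: tubes.* Let $\mathcal P$ be the finite set of unordered pairs $\{\gamma^+,\gamma^-\}$ with $\gamma\in\mathcal E$. For $\ell\in\Gamma\mathcal P$ define the *tube*
$$T(\ell)=\{g\in\Gamma:g^{-1}\ell\in\mathcal P\}.$$
It is a finite union of right cosets of the two-ended group $\operatorname{Stab}(\ell)$, so it lies within bounded distance of a geodesic line. Distinct pairs have stabilisers with finite intersection, so their tubes have finite intersection.

We have $T(g\ell)=gT(\ell)$, and $e\in T(\ell)$ only for $\ell\in\mathcal P$. Hence both bounds are uniform. Let $n_1$ bound the size of $T(\ell)\cap T(\ell')$ for $\ell\ne\ell'$. By hyperbolicity, a geodesic joining the endpoints of a path contained in a tube lies uniformly close to that path.

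*Step 2: slow descent happens only in tubes.* Put $n=L+n_1+1$. We claim there is $\eta>0$ such that, if $\psi$ strictly decreases along a path $g_0,\dots,g_n$ and $\psi(g_0)-\psi(g_n)<\eta$, then $g_0,\dots,g_{n_1+1}$ lie in one tube.

Suppose not. After passing to a subsequence, we get counterexamples $x_jg_0,\dots,x_jg_n$ with total decrease tending to zero, where $e=g_0,\dots,g_n$ is a fixed injective path. The decrease is positive, so $x_j$ leaves every finite set. We may assume that
$$x_j^{-1}\to\zeta\in\partial\Gamma,\qquad \frac{x_j^{-1}(x_j^{-1})^T}{\|x_j^{-1}\|^2}\to Y.$$
Then $f_Y(g_i)=1$ for all $i$. The Anosov gap shows that the image of $Y$ lies in $\xi^k(\zeta)$.

For $i\le n_1+1$, apply Lemma 4.1 to $g_i^{-1}\cdot Y$ and the path $(g_i^{-1}g_{i+l})_{0\le l\le L}$. Some $\gamma\in\mathcal E$ then has a bounded nonzero orbit through a vector of $\xi^k(g_i^{-1}\zeta)$. By (∗), $\zeta\in g_i\ell_i$ for some $\ell_i\in\mathcal P$.

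In a hyperbolic group, fixed pairs of infinite-order elements that share a point coincide. So all the $g_i\ell_i$ are equal, and $g_0,\dots,g_{n_1+1}$ lie in one tube. The same then holds for their translates by $x_j$, a contradiction.

*Step 3: a logarithmic bound.* Consider a path $(g_i)$ from $g$ to $g'$ on which $\psi$ strictly decreases. Call an index $i$ *slow* if $g_{i+n}$ exists and $\psi(g_i)-\psi(g_{i+n})<\eta$. The number of other indices is at most
$$n+\frac n\eta\big(\psi(g)-\psi(g')\big)=O(d(g,g')+1).$$
The tubes of two consecutive slow indices share $n_1+1$ vertices, so they coincide. The path is therefore a concatenation of $O(d(g,g')+1)$ pieces, each an edge or contained in a tube.

In a geodesic polygon with $q$ sides, each side lies within $O(\log q)$ of the others. So $[g,g']$ lies within $C\log(d(g,g')+2)$ of the path, for a uniform $C$.

*Step 4: a uniform bound.* We finish as in the usual proof of the Morse lemma [BH, III.H.1.7]. Let $\delta$ be the hyperbolicity constant. Let $m\in[g,g']$ be at maximal distance $r$ from the path.

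On each side of $m$, move a distance $2r$ along the geodesic, stopping at the endpoint if it is reached first. Join the two resulting points to nearest points $a,b$ of the path. The joining segments stay at distance at least $r$ from $m$, and $d(a,b)\le6r$.

If $r>2\delta$, thinness of the quadrilateral puts $m$ within $2\delta$ of $[a,b]$. Step 3, applied to the subpath between $a$ and $b$, gives $r\le2\delta+C\log(6r+2)$. So $r$ is uniformly bounded. ∎

*Proof of Proposition 6.1.* Let $Y>0$ and let $m_0$ minimise $f_Y$. Apply Lemma 6.3 to the path of Lemma 6.2 translated by $b^{-1}$. It shows that $[m_0,b]$ lies uniformly close to $\{f_Y\le f_Y(b)\}$. The same holds with $a$ in place of $b$. Thinness of the triangle $m_0,a,b$ gives (QC). The case $Y\ge0$ follows by continuity. ∎

From now on we enlarge $R$ so that the following also holds. If $m$ is a vertex of a geodesic line, and $a_n,b_n$ converge to its two endpoints, then (QC) holds for $a_n,b_n,m$ when $n$ is large.

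## 7. Proof of Theorem B and its corollaries

Let $V\ne0$ be a $\Gamma$-invariant subspace of $\mathbb R^d$, of dimension $q$.

**Lemma 7.1.** *We have $\inf_{\gamma\in\Gamma}\sigma_{\lceil q/2\rceil}(\gamma|_V)>0$.*

*Proof.* For every $\gamma$ there is $s\in F$ such that $[\gamma,s\gamma]$ passes uniformly close to $e$. Otherwise, counterexamples would accumulate at a boundary point fixed by all generators.

Put $\sigma=\sigma_{\lceil q/2\rceil}(\gamma^{-1}|_V)$. There is a subspace $S\subset V$ of dimension greater than $q/2$ on which $|\gamma^{-1}v|\le\sigma|v|$. Choose a unit vector $v\in S\cap sS$. Then $f_v(\gamma)$ and $f_v(s\gamma)$ are $O(\sigma^2)$. By (QC), $1=f_v(e)=O(\sigma^2)$. ∎

**Lemma 7.2.** *If every element of $\Gamma$ has an eigenvalue of modulus one on $V$, then some nonzero vector of $V$ has bounded $\Gamma$-orbit.*

*Proof.* All matrices $Y$ in this proof are positive semidefinite with image in $V$. Put
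$$Z=\{Y:f_Y(s)=1\text{ for some }s\in\Gamma\text{ with }|s|\le R\},\qquad Z(A)=\bigcap_{m\in A}m\cdot Z\quad(A\subset\Gamma).$$
The set $Z$ is compact and does not contain $0$. If $Y\in Z(A)$, then $f_Y$ is bounded on $A$.

*Step 1: periodic lines.* Let $\gamma$ have infinite order. An eigenvalue of modulus one gives an invariant line or plane in $V$ on which $\gamma$ is conjugate to an isometry. So $\gamma\cdot Y=Y$ for some $Y\ne0$.

Let $\ell$ be a geodesic line from $\gamma^-$ to $\gamma^+$, and let $m$ be a vertex of $\ell$. For every $g\in\Gamma$ we have $f_Y(\gamma^{\pm n}g)=f_Y(g)$. By (QC), the minimum of $f_Y$ on the $R$-ball about $m$ is at most $f_Y(g)$. So $f_Y$ attains its global minimum in each of these balls. Rescaling that minimum to $1$ gives $Y\in Z(\ell)$.

*Step 2: an open set of directions.* The pairs $(\gamma^-,\gamma^+)$ are dense in $\partial\Gamma\times\partial\Gamma$. By compactness, every $\zeta\in\partial\Gamma$ is therefore an endpoint of a line $\ell$ with $Z(\ell)\ne\emptyset$.

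The translates of $Z$ are intersections of real algebraic sets with one fixed cone. By the Hilbert basis theorem, $Z(\ell)=Z(A)$ for some finite $A\subset\ell$. For each finite $A\subset\Gamma$ with $Z(A)\neq\emptyset$, choose $Y_A\in Z(A)$. The countably many closed sets
$$\{\zeta: f_{Y_A}\le j\text{ on some geodesic ray from }e\text{ to }\zeta\},\qquad j\in\mathbb N,$$
cover $\partial\Gamma$. By Baire's theorem, one of them contains a nonempty open set $U$. Shrink $U$ so that $\overline U\ne\partial\Gamma$.

*Step 3: all directions.* For $U'\subset\partial\Gamma$, let $B(U')$ be the subspace of $v\in V$ for which $f_v$ is bounded on the union of all geodesic rays from $e$ to $U'$. Step 2 gives $B(U)\ne0$. Changing the origin moves this union a bounded distance, so $B(gU')=gB(U')$.

Choose infinite-order elements $a_1,a_2$ with $a_i^-\in U$, $a_i^+\notin\overline U$ and $a_1^+\ne a_2^+$. For large $n$, north–south dynamics gives $a_i^nU\supset U$ and $a_1^nU\cup a_2^nU=\partial\Gamma$. Then $B(a_i^nU)\subset B(U)$, and equality holds because the dimensions agree. Hence $B(\partial\Gamma)=B(U)\ne0$.

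Every element of $\Gamma$ is uniformly close to a ray from $e$. So the vectors of $B(\partial\Gamma)$ have bounded orbits. ∎

*Proof of Theorem B.* Let $E$ be the subspace of vectors with bounded orbit. It is invariant, and it is proper because $\Gamma$ is infinite and discrete. The image of $\Gamma$ in $\mathrm{GL}(E)$ has compact closure. Let $\pi$ be the orthogonal projection onto $E$, and let $\Gamma_0$ be the subgroup acting isometrically on $E$.

*Step 1: $\Gamma_0$ has finite index.* Since $|\det(g|_E)|=1$, the AM–GM inequality gives
$$f_\pi(g)=\|g^{-1}\pi\|^2\ge\dim E,$$
with equality exactly on $\Gamma_0$.

For $\eta>0$, the set $S_\eta=\{f_\pi<\dim E+\eta\}$ is the preimage of an identity neighbourhood in a compact group. So finitely many right translates of $S_\eta$ cover $\Gamma$, and $S_\eta$ accumulates at every boundary point. Every $m\in\Gamma$ lies on a geodesic line, so by (QC) the $R$-ball about $m$ meets $S_\eta$. Letting $\eta\to0$ shows that it meets $\Gamma_0$. This proves (1).

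*Step 2: the conjugates of $\pi$ are bounded.* For a matrix $A$ put $Y_t=(\pi+tA\pi)(\pi+tA\pi)^T$. For $g\in\Gamma_0$, expanding in an orthonormal basis of $E$ gives
$$f_{Y_t}(g)=\dim E+2t\,\varphi_A(g)+O(t^2),\qquad\varphi_A(g)=\operatorname{tr}(g\pi g^{-1}A).$$
For $g\notin\Gamma_0$, we have $\lim_{t\to0}f_{Y_t}(g)>\dim E$.

Let $a,b\in\Gamma_0$ and let $m$ be a vertex of $[a,b]$. Applying (QC) to $Y_t$ as $t\downarrow0$ gives $g\in\Gamma_0$ with
$$d(g,m)\le R,\qquad\varphi_A(g)\le\max\big(\varphi_A(a),\varphi_A(b)\big).$$
Geodesics between sequences with distinct boundary limits meet a fixed ball. So at most one boundary point is the limit of a sequence in $\Gamma_0$ along which $\varphi_A\to-\infty$.

Let $A$ run through the matrix units and their negatives. We see that only finitely many boundary points are limits of sequences in $\Gamma_0$ along which $\|g\pi g^{-1}\|\to\infty$. This finite set is invariant under the non-elementary group $\Gamma_0$, so it is empty. Hence $\{g\pi g^{-1}\}$ is bounded for $g\in\Gamma_0$, and by finite index for $g\in\Gamma$.

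*Step 3: the splitting.* The closed convex hull of these conjugates is a compact invariant set of projections onto $E$. Its barycentre commutes with $\Gamma$. The kernel $V$ of the barycentre is an invariant complement of $E$.

No nonzero vector of $V$ has bounded orbit. By Lemma 7.2, some $\gamma_0$ has no eigenvalue of modulus one on $V$. This is (3).

Step 2 and the boundedness of the action on $E$ give $|\pi v|\le C|gv|$ for all $v\in\mathbb R^d$ and $g\in\Gamma$. So $\pi$ vanishes on the stable and unstable subspaces of $\gamma_0|_V$, which span $V$. Thus $V=E^\perp$.

If $\dim V$ were odd, Lemma 7.1 applied to the positive and negative powers of $\gamma_0$ would force its middle eigenvalue on $V$ to have modulus one. So $\dim V$ is even, and Lemma 7.1 gives (2). ∎

*Proof of Corollary C.* Suppose some domain is finite-sided. If $\Gamma$ is irreducible, then $V=\mathbb R^d$. So $d$ is even and some element has no eigenvalue of modulus one. The stable and unstable subspaces of an element of $\mathrm{SO}(p,q)$ are isotropic, so they span $\mathbb R^d$ only if $p=q$.

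In general, (1) and (2), applied to the negative powers of an element, show that it has at most $n\le d/2$ eigenvalues of modulus greater than one. ∎

*Proof of Corollary D.* Suppose the domain is finite-sided, and write $\dim V=2m$ in Theorem B. By (2), the element in (3) has $m$ eigenvalues of modulus greater than one and $m$ of modulus less than one. The other $2(n-m)+1$ have modulus one. The gap between its $n$-th and $(n+1)$-st eigenvalues forces $m=n$. So $E$ is a line, on which $\Gamma$ acts by $\pm1$.

Conversely, suppose $\Gamma$ acts by $\pm1$ on a line $E$ and preserves $V=E^\perp$. Then $\gamma\gamma^T$ is the identity on $E$. Suppose $\sigma_n(\gamma)\le1$ for infinitely many $\gamma$. Then $E\subset U_n(\gamma)$ for infinitely many $\gamma$, so $E\subset\xi^n(\zeta)$ for some $\zeta$. By invariance $E\subset\xi^n(g\zeta)$ for all $g\in\Gamma$, contradicting transversality.

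Applying this also to inverses, we get $\sigma_n(\gamma)>1>\sigma_{n+2}(\gamma)$, and hence $\sigma_{n+1}(\gamma)=1$, for all but finitely many $\gamma$. The Anosov gap now shows that the diagonal image of $\Gamma$ in $\mathrm{SL}(V\oplus V)$ is $\omega_1$-undistorted. By [DR] it satisfies (LG).

Up to additive constants, the functions $f_Y$ with $Y>0$ are the same for the three representations $V\oplus V$, $V$ and $E\oplus V$. So (LG) holds for $\mathbb R^{2n+1}$. ∎

## 8. Sharpness

Uniform lattices in higher rank show that the hypothesis on the abstract group cannot be deleted from Theorem A(2). The following example shows that the hypothesis on neutral elements cannot be deleted from (c), even for Anosov groups. It also shows that the bound in Theorem B(2) cannot be improved to exponential growth.

Define two representations of the free group $\langle a,b\rangle$ in $\mathrm{SL}(2,\mathbb R)$. Let $\tau_1(a)=\operatorname{diag}(10,1/10)$, and let $\tau_1(b)$ be its conjugate by the rotation through $\pi/4$. Let
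$$\tau_2(a)=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad\tau_2(b)=\begin{pmatrix}1&0\\2&1\end{pmatrix}.$$
For distinct $s,t\in\{a^{\pm1},b^{\pm1}\}$, direct computation gives
$$\tau_i(s)^T\tau_i(s)+\tau_i(t)^T\tau_i(t)\ge\kappa_i\,\mathrm{Id},\qquad\kappa_1=26,\quad\kappa_2=2.$$
So in the representation $\tau_i$ we have $f_Y(gs)+f_Y(gt)\ge\kappa_if_Y(g)$ for all $Y\ge0$.

Taking $i=1$ and $Y=\mathrm{Id}$ gives $\sigma_1(\tau_1(g))\ge c\,5^{|g|}$. On the other hand $\sigma_1(\tau_2(g))\le3^{|g|}$. So $\tau_1\oplus\tau_2$ is $1$-Anosov in $\mathrm{SL}(4,\mathbb R)$. Both summands are irreducible and unbounded, so $E=0$.

For this direct sum, every $f_Y$ is convex along geodesics of the Cayley tree. Local minima are therefore global, and the Dirichlet–Selberg domain has at most four sides. Yet $a$ is neutral, and $\sigma_2(a^n)$ grows only linearly in $n$.
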